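# Spearman compatibility is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compatibility problem for Spearman's rho asks which matrices are rank correlation matrices of random vectors. Positive semidefiniteness with unit diagonal is known to be the answer exactly in dimensions d ≤ 9. We prove that in every sufficiently large fixed dimension no algorithm decides compatibility of rational matrices. In these dimensions the compatible set is not semialgebraic, nor definable in any o-minimal structure. With the dimension as part of the input, the approximate problem is decidable but NP-hard.

## 1. Introduction

Let $\mathcal P_d$ be the set of $d\times d$ correlation matrices. Let $\mathcal S_d\subseteq\mathcal P_d$ be the set of Spearman rank correlation matrices of random vectors with continuous marginals. Call a random vector *uniform* if each coordinate has law $\mathrm U[-1,1]$. Then
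$$\mathcal S_d=\{3\,\mathbb E[XX^\top]: X \text{ is a uniform vector in }\mathbb R^d\}.$$
This set is compact and convex. The *compatibility problem* is to characterize it, or to test whether a given matrix belongs to it.

### Previous results

Embrechts, McNeil and Straumann [2] asked whether $\mathcal S_d=\mathcal P_d$. Devroye and Letac [1] proved equality for $d\le9$, and Wang, Wang and Wang [11] disproved it for $d\ge12$. In 2026, Wang and Zhang [12] showed that equality holds if and only if $d\le9$. Phillips [8] independently treated $d=11$.

These results leave open how to describe $\mathcal S_d$ when it differs from $\mathcal P_d$. The criterion in [11, Theorem 2.2] reduces membership to the existence of a random vector with prescribed covariance and uniform projections, which is still an infinite-dimensional question. I know of no earlier general decision procedure or hardness result.

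The analogous sets are polytopes for Kendall's tau [7], tail dependence [3] and invariant correlation [6]. For them, linear programming decides membership.

### New results

**Theorem A.** There is an integer $d_0$ such that, for every fixed $d\ge d_0$:

1. No algorithm decides whether a rational $d\times d$ correlation matrix belongs to $\mathcal S_d$. The problem is $\Pi^0_1$-complete, that is, many-one equivalent to the complement of the halting problem.
2. The set $\mathcal S_d$ is not semialgebraic. More generally, it is not definable in any o-minimal expansion of the real field.

Part 2 excludes every finite semidefinite representation. By [10], it also excludes every finite formula built from polynomials, $\exp$, $\log$, $\arcsin$ and the normal distribution function, even with real quantifiers.

**Theorem B.** There is an integer $p$ for which the following is undecidable: given a rational subspace $L\subseteq\mathbb R^p$, is some uniform vector supported on $L$?

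**Theorem C.** Given $d$, a rational matrix $R$ and a rational $\varepsilon>0$ in binary, consider the problem of distinguishing $R\in\mathcal S_d$ from $\operatorname{dist}(R,\mathcal S_d)>\varepsilon$. This problem is decidable, and it is NP-hard under polynomial-time Turing reductions.

Distances between matrices are in the entrywise maximum norm.

### Method and credits

The starting point is the work of Koike, Lin and Wang [6]. They show that a correlation identity imposed under all marginal transforms forces, by polarization, a rigid mixture structure. The resulting matrices are realized by random selection among independent uniform variables, so compatibility becomes combinatorial.

We use a finite version of this idea, in which finitely many transformed variables are added as coordinates. Moment identities then force discrete mixtures (Section 2). Random selection lets us compare unknown laws, and polarization of an invariance forces a parabola (Section 3). These tools simulate a Turing machine (Section 4). Finally, a one-time pad of random signs makes all second moments computable without knowing the computation (Section 5).

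The use of singular matrices and fourth moments comes from [11]. The computational model goes back to Post [9]. An analogous fixed-size undecidability theorem for quantum correlations is due to Fu, Miller and Slofstra [4].

## 2. Signs and switches

A *system* is a finite list of constraints on the joint law of finitely many real random variables. A *form* is an affine function of the variables. Equations are understood almost surely. A *sign* is a $\{-1,1\}$-valued variable, and it is *fair* if its mean is zero.

A *basic constraint* on a form $\ell$ is
$$|\ell|\sim\mathrm U[0,1].$$
The constraint $\ell\sim\mathrm U[-1,1]$ is equivalent to the two basic constraints on $\ell$ and $(1+\ell)/2$. After rescaling, we may therefore require a form to be uniform on any given interval.

A list of constraints, possibly involving new variables, *implements* a constraint $\mathcal C$ if it has two properties.

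- **Soundness.** Every solution of the list satisfies $\mathcal C$.
- **Completeness.** Every random vector satisfying $\mathcal C$ and a stated *side condition* extends to a solution of the list, on an enlarged probability space.

Side conditions are never used for soundness. A *fresh* variable is independent of everything introduced before it.

**Lemma 1 (signs).** The constraint "$T$ is a sign" is implemented, without side condition, as follows. Put $B_1=T$, add variables $Y,B_2,B_3,B_4$, and impose the basic constraints on the 57 forms
$$Y,\qquad \frac{Y\pm B_i}{2},\qquad \frac{Y\pm B_i\pm2B_j}{4}\qquad(1\le i,j\le4,\ i\ne j).\tag{1}$$

*Proof. Completeness.* Take fresh fair signs $B_2,B_3,B_4$ and a fresh $Y\sim\mathrm U[-1,1]$. The average of a $\mathrm U[-1,1]$ variable and an independent fair sign is again $\mathrm U[-1,1]$. So all the forms are uniform if $T$ is fair. By symmetry of the new variables, the conditional law of the absolute value of each form does not depend on $T$. Hence the constraints hold for every sign $T$.

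*Soundness.* All five variables are bounded, being linear combinations of the forms. Each form has second moment $1/3$ and fourth moment $1/5$. Averaging over the choices of $\pm$ gives
$$\mathbb E B_i^2=1,\qquad \mathbb E[B_i^4+6Y^2B_i^2]=3,$$
$$\mathbb E[B_i^4+6Y^2B_i^2+16B_j^4+24Y^2B_j^2+24B_i^2B_j^2]=51.$$
Eliminating the terms containing $Y$ gives $\mathbb E[B_j^4+2B_i^2B_j^2]=3$. With $\Delta_i=B_i^2-1$, this says
$$\mathbb E[\Delta_i\Delta_j]=-\tfrac12\mathbb E\Delta_j^2\qquad(i\ne j).$$
Therefore
$$0\le\mathbb E\Big(\sum_{j=1}^4\Delta_j\Big)^2=-\frac12\sum_{j=1}^4\mathbb E\Delta_j^2.\tag{2}$$
Every $\Delta_j$ vanishes, so $T^2=1$. ∎

For signs $S,T,S'$, checking the eight cases shows that
$$S'=ST\iff (S+T-S'+1)/2\text{ is a sign}.$$
Thus Lemma 1 also implements products of signs.

**Lemma 2 (fair switches).** Basic constraints implement "$S$ is a sign and $Y'=SY$". The side condition is that $S$ is fair and $Y\sim\mathrm U[-1,1]$ is independent of $S$.

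*Proof.* Add variables $C,C'$. Require that $S,C,C'$ be signs with $C'=SC$. For each of the four forms
$$Z\in\Big\{Y,\quad Y',\quad \frac{3Y+Y'+C-C'}4,\quad \frac{3Y-Y'+C+C'}4\Big\},$$
require both $Z$ and $(Z+S)/2$ to be $\mathrm U[-1,1]$.

*Completeness.* Take a fresh fair sign $C$. Given $S$, each $Z$ equals $\pm Y$ or $(Y+C)/2$. So $Z$ is uniform and independent of $S$, and the constraints hold.

*Soundness.* Since $|Z|\le1$, the events $\{S=1\}$ and $\{(Z+S)/2>0\}$ agree almost surely. Hence $S$ is fair and each $Z$ is conditionally $\mathrm U[-1,1]$ given $S$.

On $\{S=1\}$ the third form is $(3Y+Y')/4$. Take conditional expectations in
$$\frac34Y^2+\frac14Y'^2-\Big(\frac{3Y+Y'}4\Big)^2=\frac3{16}(Y-Y')^2.$$
The left side gives zero, so $Y'=Y$ on $\{S=1\}$. In the same way, the fourth form gives $Y'=-Y$ on $\{S=-1\}$. ∎

A *switch* on forms $T,D,D'$ is the constraint "$T$ is a sign and $D'=TD$". We now implement switches with no independence assumption, while keeping track of second moments.

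**Lemma 3 (switches).** Basic constraints implement a switch under the side condition $|D|\le1$. Moreover, if $V$ is the original vector, the extension can be chosen so that, for all new variables $\xi,\eta$,
$$\mathbb E[\xi\mid V]\in\operatorname{span}\{1,T,D,D'\},\qquad \mathbb E[\xi\eta\mid V]\in\operatorname{span}\{1,T,D,D',D^2,DD'\}.\tag{3}$$
The coefficients in (3) are rational and do not depend on the law of $V$.

*Proof.* Add variables $U,K,K',S,S',P,P',Q$, and define the forms
$$U'=U+D-K,\qquad Q'=Q+D'-K'.$$
Require that $T,K,K',S,S'$ be signs with $K'=TK$ and $S'=TS$. Use Lemma 2 to impose
$$P=SU,\qquad Q=S'P,\qquad P'=SU',\qquad Q'=S'P'.$$

*Soundness.* These equations give $Q=TU$ and $Q'=TU'$. Hence
$$D'=Q'-Q+K'=T(U'-U+K)=TD.$$

*Completeness.* Take a fresh $U\sim\mathrm U[-1,1]$ and a fresh fair sign $S$. Put $K=\operatorname{sgn}(U+D)$, and define $K',S',P,P',Q$ by the equations above. Then $Q'=TU'=S'P'$, as required.

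Given $V$, the map $U\mapsto U'$ translates $(-D,1)$ onto $(-1,D)$ and $(-1,-D)$ onto $(D,1)$. So $U'$ is conditionally uniform. Each of the pairs $(S,U)$, $(S',P)$, $(S,U')$, $(S',P')$ therefore satisfies the side condition of Lemma 2. Complete the extension by Lemmas 1 and 2.

*Moments.* Every new variable is a fixed rational combination of products $T^aGh$. Here $a\in\{0,1\}$, $h\in\{1,U,K,D\}$, and $G$ is a monomial in the fresh variables other than $U$. Those fresh variables are independent of $(V,U)$ and have fixed rational moments. Also $K^2=1$, and
$$\mathbb E[U\mid V]=0,\quad \mathbb E[U^2\mid V]=\tfrac13,\quad \mathbb E[K\mid V]=D,\quad \mathbb E[UK\mid V]=\tfrac12(1-D^2).$$
So the two conditional expectations in (3) are combinations of $T^aD^b$ with $b\le1$ and $b\le2$, respectively. Since $TD=D'$ and $TD^2=DD'$, this proves (3). ∎

**Proposition 4.** Let $\Sigma$ be a system of basic constraints and switches on $V=(V_0,\dots,V_k)$, where $V_0=1$. One can construct a matrix $A$ and a linear map $\Lambda$ between spaces of symmetric matrices such that:

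**(a)** If the column space of $A$ supports a uniform vector, then $\Sigma$ has a solution.

**(b)** If $\Sigma$ has a bounded solution $V$ with $|D|\le1$ in every switch, then the column space of $A$ supports a uniform vector $X$ with
$$\mathbb E[XX^\top]=A\,\Lambda(\mathbb E[VV^\top])\,A^\top.$$

The size of $A$ depends only on the numbers of variables, basic constraints and switches. When these numbers are fixed, the entries of $A$ and $\Lambda$ are fixed polynomials over $\mathbb Q$ in the coefficients of $\Sigma$.

*Proof.* Replace each switch by its implementation. Now regard $V_0$ as a variable that multiplies all constant terms, so that every form is linear. Add the constraints (1) with $T=V_0$, which contain no constant terms. Let the rows of $A$ be the forms in all the resulting basic constraints.

(a) Write the uniform vector as $A\widehat V$, using a pseudoinverse of $A$. By Lemma 1, $\widehat V_0$ is a sign. The vector $\widehat V_0\widehat V$ satisfies the same basic constraints and has zeroth coordinate 1. Soundness gives a solution of $\Sigma$.

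(b) Extend $V$ to $\widehat V$, using independent randomness for each implementation. Put $X=\zeta A\widehat V$ with a fresh fair sign $\zeta$. Then $X$ is uniform, and $\mathbb E[XX^\top]=A\,\mathbb E[\widehat V\widehat V^\top]A^\top$.

New variables from different implementations are conditionally independent given $V$. With (3), this shows that each entry of $\mathbb E[\widehat V\widehat V^\top\mid V]$ is a fixed quadratic form in $V$. Its coefficients are polynomials over $\mathbb Q$ in those of $\Sigma$. Taking expectations defines $\Lambda$. ∎

### Alternatives

An *alternative* is the following constraint: almost surely, there is $j\in\{1,\dots,m\}$ such that $\ell_{ji}=0$ for all $i$. Here each $j$ comes with a finite nonempty list of forms, and $j$ may depend on the sample point.

Switches implement an alternative, under the side condition that all $|\ell_{ji}|\le c$ for a given constant $c$. Add variables $T_j$ and impose
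$$-\frac{\ell_{ji}}c=T_j\cdot\frac{\ell_{ji}}c\quad\text{for all }j,i,\qquad\qquad \sum_j(1+T_j)-2=1\cdot0.\tag{4}$$
These switches say that the $T_j$ are signs, that exactly one equals 1, and that the corresponding forms vanish.

## 3. Comparing laws and squaring

The implementations in this section use basic constraints and alternatives. Write $\mathcal L(\ell)$ for the law of $\ell$.

**Lemma 5 (random selection).** Fix an interval $[a,b]$ and an integer $m\ge2$. Under the side condition $\mathcal L(\ell)\le m\,\mathrm U[a,b]$, as measures, each of the following constraints can be implemented:

**(i)** $\ell$ and $\ell'$ take values in $[a,b]$ and have the same law.

**(ii)** $\mathcal L(\ell')\le m\,\mathcal L(\ell)$.

All new variables take values in $[a,b]$.

*Proof.* (i) Add variables $U_j,U'_j$ for $1\le j\le m$, all required to be $\mathrm U[a,b]$. Impose the alternative that, for some $j$,
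$$U_j=\ell,\qquad U'_j=\ell',\qquad U_i=U'_i\ \text{ for all } i\ne j.$$
Then $\ell,\ell'\in[a,b]$, and every bounded measurable $\varphi$ satisfies
$$\varphi(\ell)-\varphi(\ell')=\sum_i\big(\varphi(U_i)-\varphi(U'_i)\big).$$
Taking expectations proves soundness.

For completeness, choose a fresh uniform index $J\in\{1,\dots,m\}$ and set $(U_J,U'_J)=(\ell,\ell')$. For $i\ne J$, let $U_i=U'_i$ be a fresh sample from the probability measure $(m\,\mathrm U[a,b]-\mathcal L(\ell))/(m-1)$.

(ii) Add variables $Z_1,\dots,Z_m$, and use (i) to require that each has the law of $\ell$. Impose the alternative $\ell'\in\{Z_1,\dots,Z_m\}$. The union bound proves soundness.

For completeness, choose a fresh uniform index $J$ and set $Z_J=\ell'$. Draw the other $Z_i$ from $(m\mathcal L(\ell)-\mathcal L(\ell'))/(m-1)$. ∎

**Lemma 6 (squaring).** The constraint "$X=W^2$ and $0\le W\le1$" can be implemented under the side condition $X\sim\mathrm U[0,1]$. In the extension, all new variables take values in $[0,5]$.

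*Proof.* We first implement the constraint "$w\sim\mathrm U[0,1]$ and $x=w^2$". Require $w\sim\mathrm U[0,1]$. Add variables $w',x'$, and impose the alternative that, for some $b\in\{0,1\}$,
$$w'=\frac{w+b}2,\qquad x'=\frac{x+2bw+b}4.\tag{5}$$
Use Lemma 5(i), with interval $[0,5]$ and $m=5$, to require
$$\mathcal L(w+\lambda x)=\mathcal L(w'+\lambda x')\qquad(\lambda=0,1,2,3,4).$$

*Soundness.* All four variables are bounded. For $r\le4$, the polynomial
$$\lambda\mapsto\mathbb E(w+\lambda x)^r-\mathbb E(w'+\lambda x')^r$$
has degree at most four and five roots, so it vanishes identically. Thus $(w,x)$ and $(w',x')$ have the same mixed moments up to degree four. By (5), $x'-w'^2=(x-w^2)/4$. Hence
$$\mathbb E(x-w^2)^2=\mathbb E(x'-w'^2)^2=\tfrac1{16}\mathbb E(x-w^2)^2,$$
which gives $x=w^2$.

*Completeness.* Choose $b$ by a fresh fair coin. Then $w'$ is uniform and $x'=w'^2$. The variable $w+\lambda w^2$ lies in $[0,5]$ and has density at most 1, so Lemma 5 applies.

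Now take two such pairs $(w_1,x_1)$ and $(w_2,x_2)$. Impose the alternative that $(W,X)$ equals one of them. This forces $X=W^2$ and $0\le W\le1$.

Conversely, if $X$ is uniform, then $W=\sqrt X$ has density $2t$ on $[0,1]$. Put $W$ and $WU$ in a fresh random order, where $U\sim\mathrm U[0,1]$ is fresh. This gives two independent uniform variables $w_1,w_2$, one of which is $W$. ∎

## 4. Encoding a computation

**Lemma 7.** Let $E\subseteq\{1,2,\dots\}$ be recursively enumerable. There are a finite set $\mathcal A$, an element $\sigma_0\in\mathcal A$ and a partial map $\Phi:\mathcal A^2\rightharpoonup\mathcal A$ with the following property. For each $k\ge1$, the recursion
$$F(n)=\begin{cases}\sigma_0,&0\le n<2k,\\ \Phi\big(F(n-1),F(\lfloor n/2\rfloor)\big),&n\ge2k,\end{cases}\tag{6}$$
defines $F(n)$ for all $n$ if and only if $k\notin E$.

*Proof.* A *queue machine* has finitely many states and letters. At each step it removes the first letter of its queue, changes state, and appends at most two letters. It halts when it meets a state–letter pair for which it has no instruction.

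Queue machines simulate Turing machines by a standard construction. The first step inserts an end marker. The queue then holds the tape as a cyclic word, with the scanned cell marked. One revolution of the queue, using a bounded buffer in the finite control, performs one Turing step. New tape cells are inserted by appending two letters. So there is a queue machine which, started in state $q_0$ with queue $a_0^k$, halts exactly when $k\in E$.

Add a padding letter $\square$, so that every instruction has the form $\delta(q,a)=(r,b,c)$, with new state $r$ and exactly two appended letters $b,c$. Set $\delta(q,\square)=(q,\square,\square)$. Padding only delays the computation, so it does not affect halting.

Let $\mathcal A$ consist of the triples (state, letter, bit), and put $\sigma_0=(q_0,a_0,1)$. When $\delta(q,a')=(r,b,c)$ is defined, set
$$\Phi\big((q,a,e),(q',a',e')\big)=\begin{cases}(q,b,0),&e=1,\\ (r,c,1),&e=0.\end{cases}$$
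Otherwise leave this value undefined.

By induction on $j\ge k$, the following holds after $j-k$ steps of the padded machine. The label $F(2j-1)$ contains the current state and the bit 1, and the letters of $F(j),\dots,F(2j-1)$ form the queue. Indeed, the next step reads the letter of $F(j)$ and produces $F(2j)$ and $F(2j+1)$. Hence (6) reaches an undefined value exactly when the machine halts. ∎

**Proposition 8.** For every recursively enumerable $E$ there is a matrix $A(\theta)$ with entries in $\mathbb Q[\theta]$ such that, for all $k\ge1$, the column space of $A(4^{-k})$ supports a uniform vector if and only if $k\notin E$.

*Proof.* Apply Lemma 7 and identify $\mathcal A$ with $\{1,\dots,s\}$. Put $m=s+2$. Consider the following system in the variables $X,W,H,Z_0,Z_1,Z_2$.

**(C1)** $X$ and $X-\theta+H$ are $\mathrm U[0,1]$, and $X=W^2$ with $0\le W\le1$.

**(C2)** Either
$$H=0,\qquad Z_0=Z_1=Z_2=X+\sigma_0,$$
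or, for some $(\sigma,\tau)$ in the domain of $\Phi$,
$$H=1,\qquad Z_0=X+\Phi(\sigma,\tau),\qquad Z_1=2X+\sigma,\qquad Z_2=W+\tau.$$

**(C3)** $\mathcal L(Z_i)\le m\,\mathcal L(Z_0)$ for $i=1,2$.

Let $\theta=4^{-k}$. For $0<x<1$, define $\nu(x)=\lfloor\log_2(1/x)\rfloor$. Then $\nu(x)\ge2k$ exactly when $x\le\theta$. For such $x$,
$$\nu(2x)=\nu(x)-1,\qquad \nu(\sqrt x)=\lfloor\nu(x)/2\rfloor.\tag{7}$$

*Step 1: if the system has a solution, then $k\notin E$.* Since $H\in\{0,1\}$, (C1) forces $H=\mathbf 1_{\{X\le\theta\}}$ almost surely. Also $X$ is the fractional part of $Z_0$. We prove by strong induction on $n$ that
$$F(n)\text{ is defined, and }\lfloor Z_0\rfloor=F(n)\text{ a.s. on }\{\nu(X)=n\}.\tag{8}$$

For $n<2k$, this is the first case of (C2).

Let $n\ge2k$. For $j<n$, let $N_j$ be the set of nonintegers $z$ with $\nu(z-\lfloor z\rfloor)=j$ and $\lfloor z\rfloor\ne F(j)$. The induction hypothesis gives $\mathbb P(Z_0\in N_j)=0$. By (C3), $Z_1$ and $Z_2$ also avoid $N_j$ almost surely.

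The event $\{\nu(X)=n\}$ has positive probability, and the second case of (C2) holds on it. There, $Z_1$ and $Z_2$ have fractional parts $2X$ and $\sqrt X$. By (7), almost surely on this event,
$$\sigma=F(n-1),\qquad \tau=F(\lfloor n/2\rfloor).$$
This pair therefore lies in the domain of $\Phi$, and (8) follows. Lemma 7 now gives $k\notin E$.

*Step 2: if $k\notin E$, there is a solution satisfying the side conditions.* Define $f(x)=x+F(\nu(x))$. Take $X\sim\mathrm U[0,1]$, and put
$$W=\sqrt X,\qquad H=\mathbf 1_{\{X\le\theta\}},\qquad Z_0=f(X).$$
On $\{H=0\}$, put $Z_1=Z_2=Z_0$. On $\{H=1\}$, put $Z_1=f(2X)$ and $Z_2=f(W)$. Then (C1) holds, and (C2) follows from (6) and (7).

Each of $Z_1,Z_2$ is the image under $f$ of a variable with density at most 3 on $(0,1)$. Since $m\ge3$, (C3) holds. The variable $Z_0$ lies in $[0,m]$ and has density at most 1, so $\mathcal L(Z_0)\le m\,\mathrm U[0,m]$. Thus the side conditions of Lemmas 5 and 6 hold.

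*Step 3: conversion to a matrix.* Implement (C1) and (C3) by Lemmas 5 and 6. This leaves only basic constraints and alternatives. In the extended solution from Step 2, all forms are bounded by an integer $c$ independent of $k$. Implement the alternatives by (4), and apply Proposition 4.

The numbers of variables and constraints do not depend on $k$, and all coefficients lie in $\mathbb Q[\theta]$. Parts (a) and (b) of Proposition 4 give the two directions. ∎

Taking $E$ undecidable proves **Theorem B**.

## 5. Hiding the second moments

An instance of Spearman compatibility must specify every correlation. The correlations in Section 4 depend on the whole computation. The next result removes the need to know them.

**Proposition 9.** For every $p$ there are an integer $d$ and a polynomial map $\Psi$ over $\mathbb Q$, from $p\times p$ matrices to symmetric $d\times d$ matrices, with the following property. For every matrix $\Pi$ with entries in $[-1,1]$,
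$$\ker\Pi\text{ supports a uniform vector}\iff\Psi(\Pi)\in\mathcal S_d.$$

*Proof.* Use variables $Y_1,\dots,Y_p$ and $T_e$ for $e\in\{-1,1\}^p$. Define the forms
$$\ell_{e,r}=\frac1p\sum_{i=1}^p\Pi_{ri}\,e_iY_i\qquad(1\le r\le p).$$
Impose the basic constraint on each $Y_i$. As in (4), impose the switches
$$-\ell_{e,r}=T_e\,\ell_{e,r},\qquad \sum_e(1+T_e)-2=1\cdot0.$$
Let $A$ and $\Lambda$ be given by Proposition 4 for this system.

Let $M$ be the second-moment matrix of $(1,Y,(T_e)_e)$ specified by
$$\mathbb EY_i=0,\qquad \mathbb E[Y_iY_j]=\tfrac13\mathbf 1_{\{i=j\}},\qquad \mathbb E[Y_iT_e]=0,$$
$$\mathbb ET_e=2^{1-p}-1,\qquad \mathbb ET_e^2=1,\qquad \mathbb E[T_eT_{e'}]=1-2^{2-p}\quad(e\ne e').$$
Define
$$\Psi(\Pi)=3A\,\Lambda(M)\,A^\top.$$
This is polynomial in $\Pi$, and its size $d$ depends only on $p$.

Suppose that $U$ is a uniform vector in $\ker\Pi$. Take a fresh vector $\epsilon$ of $p$ independent fair signs, and set
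$$Y_i=\epsilon_iU_i,\qquad T_e=2\cdot\mathbf 1_{\{\epsilon=e\}}-1.$$
This solves the system, with $|\ell_{e,r}|\le1$. Its second-moment matrix is $M$, whatever the joint law of $U$. In particular, $\mathbb E[Y_iT_e]=\mathbb E[U_i]\,\mathbb E[\epsilon_iT_e]=0$. Proposition 4(b) gives $\Psi(\Pi)\in\mathcal S_d$.

Conversely, suppose that $X$ is uniform and $3\,\mathbb E[XX^\top]=\Psi(\Pi)$. If $v^\top A=0$, then $\mathbb E(v^\top X)^2=0$. So $X$ lies in the column space of $A$, and the system has a solution by Proposition 4(a).

In this solution, let $\epsilon$ be the unique index with $T_\epsilon=1$. The vector $(\epsilon_iY_i)_i$ lies in $\ker\Pi$, and the absolute values of its coordinates are $\mathrm U[0,1]$. Multiplying it by one fresh fair sign gives a uniform vector in $\ker\Pi$. ∎

## 6. Proof of Theorem A

Let $E$ be a many-one complete recursively enumerable set, and take $A(\theta)$ from Proposition 8. Let $\Pi(\theta)$ be the orthogonal projection onto the orthogonal complement of its column space. The entries of $\Pi(\theta)$ lie in $[-1,1]$. Put $R(\theta)=\Psi(\Pi(\theta))$, and let $d_0$ be its size.

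The map $\theta\mapsto R(\theta)$ is semialgebraic. At rational $\theta$, its value is rational and computable. Propositions 8 and 9 give
$$R(4^{-k})\in\mathcal S_{d_0}\iff k\notin E.\tag{9}$$
For $d>d_0$, use $R(\theta)\oplus I_{d-d_0}$. This preserves (9), since we can add independent coordinates or delete coordinates.

**Hardness.** Equation (9) reduces the complement of $E$ to compatibility. We may restrict the inputs to correlation matrices, because membership in $\mathcal P_d$ is decidable. If the constructed matrix is not in $\mathcal P_d$, output instead the incompatible rational $12\times12$ matrix of [11], padded with an identity block.

**Membership in $\Pi^0_1$.** Divide $[-1,1]$ into $N$ equal intervals. Let $\mathcal S_{d,N}$ be the set of matrices $3\,\mathbb E[XX^\top]$ for which each $X_i$ is uniform on the $N$ midpoints. This is an explicit rational polytope.

Rounding turns a uniform vector into such a discrete vector. Adding independent uniform noise does the reverse. Both operations move each coordinate by at most $1/N$. Hence the Hausdorff distance satisfies
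$$d_H(\mathcal S_d,\mathcal S_{d,N})\le6/N.\tag{10}$$
Since $\mathcal S_d$ is closed, $R\notin\mathcal S_d$ if and only if $\operatorname{dist}(R,\mathcal S_{d,N})>6/N$ for some $N$. Each of these tests is a linear program. So incompatibility is recursively enumerable, which proves part 1.

**Non-definability.** Suppose that $\mathcal S_d$ is definable in an o-minimal expansion of the real field. Then so is
$$\{\theta>0:R(\theta)\oplus I_{d-d_0}\in\mathcal S_d\}.$$
By o-minimality, this set is a finite union of points and intervals. It therefore contains or avoids some interval $(0,\varepsilon)$. By (9), $E$ is finite or cofinite, a contradiction. This proves part 2. ∎

**Corollary.** Fix $d\ge d_0$. Let $K_1,K_2,\dots\subseteq\mathcal S_d$, and suppose one algorithm decides whether $R\in K_j$, given $j$ and a rational $R$. Then some rational matrix in $\mathcal S_d$ belongs to no $K_j$.

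*Proof.* Otherwise compatibility and incompatibility would both be recursively enumerable, and compatibility would be decidable. ∎

For example, let $K_j$ consist of the Spearman matrices of copulas that are mixtures of at most $j$ uniform laws on line segments. Tarski's decision procedure applies to these sets. So some compatible rational matrix is not attained by any finite mixture of this kind, and in particular not by any finite mixture of shuffles of the comonotone copula.

## 7. Proof of Theorem C

For decidability, take $N>12/\varepsilon$ and test whether $\operatorname{dist}(R,\mathcal S_{d,N})\le6/N$. By (10), this distinguishes the two cases.

For hardness, let $\mathrm{CUT}_n=\operatorname{conv}\{tt^\top:t\in\{-1,1\}^n\}$. Take $n$ disjoint copies of the forms (1), with distinguished variables $T_1,\dots,T_n$. Let $A$ be their $57n\times5n$ coefficient matrix.

Given a symmetric $n\times n$ matrix $C$ with unit diagonal, define a $5n\times 5n$ matrix $M_C$ as follows. Its $(T_i,T_j)$ entry is $C_{ij}$. Its other diagonal entries are $1/3$ for the $Y$ variables and $1$ for the $B$ variables. All remaining entries are zero. Put $R_C=3AM_CA^\top$.

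The extension in Lemma 1, multiplied by a fresh fair sign, shows that
$$C\in\mathrm{CUT}_n\ \Longrightarrow\ R_C\in\mathcal S_{57n}.\tag{11}$$
We claim that, for an absolute constant $\kappa$ and all $0<\varepsilon\le1$,
$$\operatorname{dist}(R_C,\mathcal S_{57n})\le\varepsilon\ \Longrightarrow\ \operatorname{dist}(C,\mathrm{CUT}_n)\le\kappa\varepsilon^{1/4}.\tag{12}$$

Let $X$ be a uniform vector with $3\,\mathbb E[XX^\top]$ within $\varepsilon$ of $R_C$. In each copy, define $Y$ as the coordinate of $X$ labelled $Y$. Define $B_i$ as the difference of the coordinates labelled $(Y+B_i)/2$ and $(Y-B_i)/2$. This gives a vector $V=LX$ with $LA=I$. Entrywise, $\mathbb E[VV^\top]=M_C+O(\varepsilon)$.

Each row $v^\top$ of $I-AL$ has $\ell^1$-norm bounded by an absolute constant and satisfies $v^\top A=0$. So every coordinate of $X-AV$ has $L^2$-norm $O(\sqrt\varepsilon)$. All variables are bounded by an absolute constant. Hence the moment identities in Lemma 1 hold up to $O(\sqrt\varepsilon)$, and the computation (2) gives
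$$\mathbb E(T_i^2-1)^2=O(\sqrt\varepsilon).$$
With $\operatorname{sgn}0=1$, we have $|t-\operatorname{sgn}t|\le|t^2-1|$. So the second-moment matrix of $(\operatorname{sgn}T_i)_i$ is within $O(\varepsilon^{1/4})$ of $C$. This proves (12).

By (11) and (12), an oracle for approximate compatibility gives a weak membership oracle for $\mathrm{CUT}_n$ in polynomial time. In off-diagonal coordinates, $\mathrm{CUT}_n$ contains the $\ell^1$ unit ball and lies in the $\ell^\infty$ unit ball.

For a convex body with known inner and outer balls, weak linear optimization reduces in polynomial time to weak membership [5, Section 4.3]. Weak optimization over $\mathrm{CUT}_n$ solves Max-Cut, whose optimum is an integer. Hence approximate compatibility is NP-hard. ∎

## 8. Scope

The dimension $d_0$ is effectively computable but very large, and I have not tried to minimize it. The matrices in the undecidability reduction are singular. The proof does not settle decidability in small dimensions such as $d=10$, or for inputs restricted to positive definite matrices.

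## References

1. L. Devroye and G. Letac, Copulas with prescribed correlation matrix, *Séminaire de Probabilités XLVII*, Lecture Notes in Math. 2137 (2015), 585–601.
2. P. Embrechts, A. J. McNeil and D. Straumann, Correlation and dependence in risk management: properties and pitfalls, in *Risk Management: Value at Risk and Beyond*, Cambridge University Press (2002), 176–223.
3. U.-R. Fiebig, K. Strokorb and M. Schlather, The realization problem for tail correlation functions, *Extremes* 20 (2017), 121–168.
4. H. Fu, C. A. Miller and W. Slofstra, The membership problem for constant-sized quantum correlations is undecidable, arXiv:2101.11087.
5. M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer (1988).
6. T. Koike, L. Lin and R. Wang, Invariant correlation under marginal transforms, arXiv preprint (June 2023).
7. A. J. McNeil, J. G. Nešlehová and A. D. Smith, On attainability of Kendall's tau matrices and concordance signatures, *J. Multivariate Anal.* 191 (2022), 105033.
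8. C. Phillips, Two short proofs of incompatibility for correlation matrices, arXiv:2609.14610.
9. E. L. Post, Formal reductions of the general combinatorial decision problem, *Amer. J. Math.* 65 (1943), 197–215.
10. P. Speissegger, The Pfaffian closure of an o-minimal structure, *J. Reine Angew. Math.* 508 (1999), 189–211.
11. B. Wang, R. Wang and Y. Wang, Compatible matrices of Spearman's rank correlation, *Statist. Probab. Lett.* 151 (2019), 67–72.
12. R. Wang and Z. Zhang, The exact dimensional threshold for Spearman rank-correlation compatibility, arXiv:2609.16278.
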